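\documentclass[prb,aps]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{Error bounds for the zero-frequency extrapolation of the conductance of quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum Monte Carlo gives the conductance of a spin chain only at the Matsubara frequencies, and the extrapolation to zero frequency has so far been uncontrolled. We consider a region with $d$ states and arbitrarily strong interactions, placed between non-interacting leads with smooth band edges, at any $T>0$. We prove that the conductance at imaginary frequency $\omega$ differs from its DC value by at most $C(d^2\omega^{1-\epsilon})^{1/10}$, however slowly the region relaxes. This yields an explicit extrapolation formula with an a priori error bound. A sign-free example shows that the frequency scale $d^{-2}$ is optimal.
\end{abstract}
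\maketitle

\section{Introduction}

The conductance of an interacting one-dimensional system is a zero-frequency quantity, and it is known exactly only for special models. Quantum Monte Carlo (QMC) can treat unfrustrated spin chains quite generally, but at temperature $T$ it has no direct access to frequencies between $0$ and $2\pi T$.

Louis and Gros\cite{LG} computed the conductance at the Matsubara frequencies and extrapolated it with linear or quadratic fits. By comparison with exact results they found this reliable for $T<0.02J$. Later studies used rational fits\cite{Syl,Liu} or polynomials of higher degree,\cite{Morath} and estimated the error from the spread of the fits. Morath {\it et al.}\cite{Morath} stress that the extrapolation dominates the error and that the true error is unknown. The difficulty can be circumvented for a single level coupled to both leads, where the conductance reduces to a one-particle Green function.\cite{KMS} In general there are reconstruction formulas based on Carlson's theorem,\cite{Cuniberti,Meyer} but they do not say how small a frequency must be resolved. The rigorous theory of the Green-Kubo formula for interacting samples\cite{JOP,CMP} requires a weak interaction and a decay hypothesis on the one-particle dynamics. Recent algorithms with guaranteed accuracy for impurity models address static quantities or the evolution over a prescribed time.\cite{Impurity}

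The obstacle is that an interacting region may relax arbitrarily slowly, for instance through a narrow resonance or an almost conserved quantity. Here we show that slow relaxation does not delay the DC limit. The limit is reached on a time scale set by the number $d$ of states of the region, essentially $d^2$, and this scale cannot be improved. As a consequence the extrapolation of Ref.\ \onlinecite{LG} can be replaced by one with a proven error bound at every temperature and interaction strength. To our knowledge no such bound was available before.

The reason is that a device can change its conductance at time $t$ only by keeping count of the particles that pass through it, and their number fluctuates by $\sqrt t$. Related limits of a finite memory are known for regular branching programs,\cite{BRRY} algorithmic cooling\cite{SMW} and classical Markov networks.\cite{Owen} Our convexity argument is modeled on the weight lemma of Ref.\ \onlinecite{BRRY}. The main task is to make it work for a Hamiltonian system strongly coupled to thermal leads, which is neither Markovian nor finite-dimensional.

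\section{Description of the method}
\subsection{The model and its conductance}

We set $e=\hbar=k_B=1$, $\beta=1/T$, and consider $H=H_S+H_1+H_2+V$ with
$$H_\alpha=\sum_{n\ge1}\frac{J_{\alpha,n}}2\left(S^+_{\alpha,n}S^-_{\alpha,n+1}+{\rm h.c.}\right),\qquad
V=\sum_{\alpha=1,2}\left(D_\alpha^\dag S^-_{\alpha,1}+{\rm h.c.}\right).$$
The scatterer has $d$ states. Its Hamiltonian $H_S$ conserves the magnetization, whose eigenvalues differ by integers, and the contact operators $D_\alpha$ lower it by one. We make two assumptions.

(I) $\|e^{sH_S}D_\alpha e^{-sH_S}\|\le b_0$ for $|s|\le\beta/2$.

(II) The one-particle density of states at the first site of lead $\alpha$ is $h_\alpha(E)^2$, where $h_\alpha$ is smooth and has compact support.

Assumption (I) only defines the constant $b_0$. Assumption (II) is a restriction. A uniform lead has $h^2\propto\sqrt{J^2-E^2}$ and violates it at the two band edges. It is enough to round these edges over an arbitrarily small interval. By Favard's theorem every even, normalized $h^2$ as in (II) belongs to a half-chain with $J_n>0$, so the rounding causes no sign problem.

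The current into lead 2 is $j=i[V,\sum_nS^z_{2,n}]$. With the Mori product $(X,Y)_{\rm M}=\beta^{-1}\int_0^\beta\langle X^\dag Y(is)\rangle ds$, the conductance at imaginary frequency $\omega>0$ is
\begin{equation}\label{defg}
g(\omega)=\beta\int_0^\infty e^{-\omega t}(j,j(t))_{\rm M}\,dt .
\end{equation}
By Kubo's identity this is the quantity of Ref.\ \onlinecite{LG}, with the voltage drop and the measurement on the contact bond. QMC gives its values at $\omega_M=2\pi MT$, $M\ge1$,
\begin{equation}\label{mats}
g(\omega_M)=\frac1{\omega_M}\int_0^\beta(1-\cos\omega_Ms)\langle j\,j(is)\rangle\,ds .
\end{equation}

We also use the transferred magnetization $Q_t=\int_0^tj(u)du$ and the finite-time conductance
$$G(t)=\frac{\beta}{2t}(Q_t,Q_t)_{\rm M}\ge0 .$$
Since $(tG)''=\beta(j,j(t))_{\rm M}$, two partial integrations give
\begin{equation}\label{average}
g(\omega)=\int_0^\infty\omega^2te^{-\omega t}G(t)\,dt .
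\end{equation}

\subsection{Error bound at finite time and frequency}

{\bf Theorem 1:}\quad{\it Assume (I) and (II), and let $0<\epsilon<1$. Then $G(t)$ has a limit $g$, and for all $t>0$
\begin{equation}\label{main}
|G(t)-g|\le C\left(d^2/t^{1-\epsilon}\right)^{1/10}.
\end{equation}
The constant $C$ depends only on $\epsilon$, $\beta$, $b_0$ and the leads.}

The proof is given in Appendix \ref{proofmain}. It assumes neither a gap nor ergodicity. In particular the scatterer may have bound states and further conserved quantities.

Let $p(t)$ be a probability density on $t>0$ with mean $\bar t$. The function $t^{1-(1-\epsilon)/10}$ is concave, so Jensen's inequality gives
\begin{equation}\label{jensen}
\Bigl|\frac1{\bar t}\int_0^\infty p(t)\,tG(t)\,dt-g\Bigr|\le C\left(d^2/\bar t^{\,1-\epsilon}\right)^{1/10}.
\end{equation}
For $p=\omega e^{-\omega t}$, Eq.\ (\ref{average}) turns this into
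\begin{equation}\label{freq}
|g(\omega)-g|\le C\left(d^2\omega^{1-\epsilon}\right)^{1/10}.
\end{equation}
Thus $g$ is the DC conductance.

\subsection{Extrapolation from the Matsubara frequencies}

Equation (\ref{freq}) concerns frequencies below $\omega_1$. To reach them we define
\begin{equation}\label{estimator}
\hat g_n=\frac1{t_n}\sum_{M=1}^n(-1)^{M-1}\binom nM\frac{g(\omega_M)}{\omega_M},\qquad
t_n=\sum_{M=1}^n\frac1{\omega_M}.
\end{equation}
This is an average of the usual polynomial extrapolations. Let $g_k$ be the value at $\omega=0$ of the interpolating polynomial through the first $k$ data points. For example, $g_3$ is the quadratic fit of Ref.\ \onlinecite{LG}. Then $\hat g_n$ is the mean of $g_1,\dots,g_n$ with weights proportional to $1/k$.

The largest of $n$ independent exponential variables of rate $\omega_1$ has mean $t_n$ and density
$$p_n(t)=\frac d{dt}(1-e^{-\omega_1t})^n=\sum_{M=1}^n(-1)^{M-1}\binom nM\omega_Me^{-\omega_Mt}.$$
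By Eq.\ (\ref{average}), $\hat g_n=t_n^{-1}\int p_n(t)\,tG(t)\,dt$, so Eq.\ (\ref{jensen}) applies. If each $g(\omega_M)$ is known up to a statistical and finite-size error $\Delta$, the computed value obeys
\begin{equation}\label{apriori}
|\hat g_n-g|\le C\left(d^2/t_n^{1-\epsilon}\right)^{1/10}+2^n\Delta .
\end{equation}
For any desired accuracy, $n$ and $\Delta$ can therefore be fixed before the simulation, knowing only $d$ and $b_0$ about the scatterer.

This is a worst-case guarantee, and it is far too costly to replace practical error estimates, because $t_n$ grows only as $\ln n$. We have not optimized $C$ or the exponent $1/10$. For real-time methods Eq.\ (\ref{main}) is much less demanding: an accuracy $\eta$ is reached after a time polynomial in $d$ and $1/\eta$.

\section{The error bound in various systems}
\subsection{Interacting chain between leads}

Let the scatterer be a chain of $N_I$ spins, with $D_\alpha$ proportional to $S^-$ on its end sites. We allow any bounded couplings of finite range that conserve $S^z$. This includes the $xxz$ chain with the dimerization, the impurity field or the third-neighbor exchange considered in Ref.\ \onlinecite{LG}.

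In such a chain the imaginary-time evolution of a local operator is bounded uniformly in the length.\cite{Araki} Hence $b_0$, and with it $C$, is independent of $N_I$. Equations (\ref{main}), (\ref{freq}) and (\ref{apriori}) hold with $d^2=4^{N_I}$.

\subsection{System with a weakly broken conservation law}

A perturbation that breaks a conservation law creates a mode whose lifetime diverges as the perturbation vanishes. One might expect $g$ to jump in this limit. Theorem 1 excludes this.

Let $H_S$ and $H_S'$ both obey (I), with $\|H_S-H_S'\|=\eta\le1$. By Duhamel's formula $Q_t$ changes by at most $C\eta t^2$, and $(X,X)_{\rm M}$ by at most $C\eta\|X\|^2$. So $|G(t)-G'(t)|\le C\eta(t+t^2)$. Taking $t=\eta^{-1/3}$ and $\epsilon=1/4$ in Eq.\ (\ref{main}) we find
$$|g-g'|\le Cd^{1/5}\,\|H_S-H_S'\|^{1/40}.$$

\subsection{Chain with a counter}\label{counter}

Finally we show that the dependence on $d$ is necessary. We take two identical leads. The scatterer consists of two spins and a register with states $\ell=1,\dots,q$ that carries no magnetization, so that $d=4q$. Let
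$$H_S=\frac J2\left(S_1^-S_2^+\Sigma+{\rm h.c.}\right),\qquad D_\alpha=\frac J2S_\alpha^-,$$
where $\Sigma|\ell\rangle=|\ell+1\rangle$ for $\ell<q$ and $\Sigma|q\rangle=0$. A sublattice rotation makes all off-diagonal elements of $H$ non-positive, and $b_0$ is independent of $d$.

Replacing $\Sigma$ by $1$ gives a free-fermion chain, which we call the clean chain. Its conductance $g^0(\omega)$ has a positive DC value, given by the Landauer formula.\cite{Landauer} For the chain with the counter and large $d$ we find (see Appendix \ref{proofcounter})
\begin{subequations}\label{sharp}
\begin{align}
&g=0,\label{sharpa}\\
&|g(\omega_M)-g^0(\omega_M)|\le C/d\quad\text{for all }M\ge1,\label{sharpb}\\
&g(\omega)\ge c\quad\text{for }C(\ln d)^2/d^2\le\omega\le c,\label{sharpc}
\end{align}
\end{subequations}
with $c,C>0$ independent of $d$.

By Eqs.\ (\ref{sharpa}) and (\ref{sharpb}), an insulator and a conductor can have arbitrarily close Matsubara data. No extrapolation from data of fixed precision can thus be accurate for all $d$. By Eq.\ (\ref{sharpc}), the power $d^2$ in Eq.\ (\ref{freq}) cannot be lowered. The register is not a short-range chain, however, so a better bound may hold for such chains.

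In conclusion, the conductance of a $d$-state scatterer reaches its DC limit by the frequency scale $d^{-2-o(1)}$, and this scale is optimal. It follows that the extrapolation of QMC data can be controlled at all temperatures. Leads with sharp band edges and interacting leads are not covered by our proof.

\begin{appendix}
\section{Proof of Eq.\ (\ref{main})}\label{proofmain}

Constants $c,C$ depend only on $\epsilon,\beta,b_0$ and the leads, never on $d$. A bound with $C_p$ holds for every $p$.

\subsection{Representation of the leads}

After the Jordan-Wigner transform each lead is a free Fermi gas. We take $L^2(\mathbb R,dE)$ as its one-particle space, with the first site represented by $h_\alpha$. The modes added outside the band are uncoupled and change nothing. Then $V=\sum_\alpha D_\alpha^\dag c(h_\alpha)+{\rm h.c.}$, where the $D_\alpha$ now anticommute with the lead fermions.

As in Ref.\ \onlinecite{JP} we use the variable $x$ conjugate to $E$, oriented so that $e^{itE}$ translates by $+t$. It is the time that remains until a particle reaches the scatterer. A {\it packet at $x$} is a function $k(E)\delta_x$ with $k$ smooth and compactly supported. It decays away from $x$ faster than any power, and so does its derivative. Only a bounded family of functions $k$, fixed by $\beta$ and the leads, will occur. By (II), $h_\alpha$ is a packet at $0$.

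Let $\rho$ and $\rho_0$ be the Gibbs states of $H$ and $H_0=H-V$. We map operators to Hilbert-Schmidt vectors by
$$\iota X=\rho^{1/4}X\rho^{1/4},\qquad\iota_0X=\rho_0^{1/4}X\rho_0^{1/4},\qquad\Omega=\iota1 .$$
For infinite leads these expressions have their usual meaning in the standard representation, in which $V$ is a bounded perturbation.\cite{AW,DJP} Let $L=[H,\cdot\,]$ and $U_t=e^{itL}$, so that $U_t\iota X=\iota(X(t))$. We have $(\Omega,\iota X)=\langle X\rangle$ and
\begin{align}
&(\iota X,\iota Y)\ge0\quad\text{for }X,Y\ge0,\label{pos}\\
&\|\iota X\|^2\le\langle X^2\rangle=(\iota X,\cosh(\beta L/2)\,\iota X)\quad\text{for }X=X^\dag.\label{cosh}
\end{align}

Put $W=\rho^{1/4}\rho_0^{-1/4}$ and $\tilde W=\rho^{1/2}\rho_0^{-1/2}$. These operators and their inverses are Dyson series in $e^{-sH_0}Ve^{sH_0}$, $|s|\le\beta/2$. By (I) their norms are at most $C$. Therefore
\begin{equation}\label{compare}
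\iota X=\iota_0(W^\dag XW),\qquad\langle X\rangle=\langle\tilde W^\dag X\tilde W\rangle_0,\qquad
c\langle X\rangle_0\le\langle X\rangle\le C\langle X\rangle_0\ \text{ for }X\ge0 .
\end{equation}

The Hilbert space is the product of the $d\times d$ matrices and a Fock space of particle and hole excitations. Let $f=(1+e^{\beta E})^{-1}$ and $m=[f(1-f)]^{1/4}$. Then $\iota_0$ maps Wick-ordered monomials to Slater determinants. A factor $c^\dag(\phi)$ gives a particle with wave function $m\phi$, and $c(\phi)$ gives a hole with the conjugate wave function. The free evolution translates all wave functions by $+t$. The annihilator of a particle is a graded commutator,
\begin{equation}\label{annih}
b(u)\,\iota_0X=\iota_0[c(mu),X\},
\end{equation}
and for a hole $c(mu)$ is replaced by $c^\dag(m\bar u)$. We suppress the lead and particle-hole labels.

Let $\Pi_I$ project onto the vectors whose excitations all lie in the interval $I$, and write $\Pi_r=\Pi_{(-\infty,r]}$. Define $\iota_1$ like $\iota_0$, but with the unit matrix in place of the Gibbs state of $H_S$. The vector $\Xi=\iota_11$ has $\|\Xi\|^2=d$. This is the only way in which $d$ will enter.

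{\bf Lemma 1:}\quad{\it (a) For $r\ge1$ and $t\ge0$,
$$\|(1-\Pi_{[-r,\infty)})U_t\Pi_{[-r-t,\infty)}\|+\|\Pi_{r+t}U_t(1-\Pi_r)\|\le C_pr^{-p}.$$
(b) There is a projection $\Pi_*$ such that, for all $t\ge0$ and $X\ge0$,}
$$\|\Pi_{[-t,t]}U_t(1-\Pi_*)U_t\Pi_{[-t,t]}\|\le1/4,\qquad\|\Pi_*\iota X\|\le C(\Xi,\iota X).$$

{\bf Proof:} Multiplying $\iota_0X$ by $V$ from the left or right amounts to multiplying $X$ by $\rho_0^{\mp1/4}V\rho_0^{\pm1/4}$. These operators are linear in the lead fermions. By Eq.\ (\ref{annih}) and (I), the commutator of $b(u)$ with the coupling part of $L$ is therefore bounded by $C\sum_i|(u,\phi_i)|$, with finitely many packets $\phi_i$ at $0$. Duhamel's formula gives
$$\|b(u)U_t-U_t\,b(u(\cdot+t))\|\le C\sum_i\int_0^t|(u(\cdot+s),\phi_i)|\,ds .$$
Take $u_{yn}(x)=1_{[y,y+1]}(x)e^{2\pi inx}$ with $y\le-1$ and $n\in\mathbb Z$. If $u_{yn}(\cdot+t)$ vanishes on $I$, a partial integration in $x$ yields
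\begin{equation}\label{mode}
\|b(u_{yn})U_t\Pi_I\|\le C_p(1+|n|)^{-1}(1+|y|)^{-p}.
\end{equation}
The same holds for $y\ge0$ with $t$ replaced by $-t$.

The projection onto vectors with at least one excitation in a given orthonormal set of modes is at most $\sum b^\dag b$. Summing the squares of Eq.\ (\ref{mode}) over $n$ and $y=-r-1,-r-2,\dots$ bounds the first term in (a). The second term is the adjoint of its mirror image.

For (b) let $y\in\mathbb Z$, and call a mode remote if $|y|+|n|>n_0$. Let $\Pi^-$ and $\Pi^+$ forbid excitations in the remote modes with $y<0$ and $y\ge0$, respectively. For a large constant $n_0$, Eq.\ (\ref{mode}) gives $\|(1-\Pi^\mp)U_{\pm t}\Pi_{[-t,t]}\|\le1/16$. Thus $\Pi^+\Pi^-$ obeys the first inequality with $1/8$.

This projection has finite rank in the Fock space. Hence it lies within $1/8$ of a projection $\Pi_*$ onto the vectors $\sum_i\iota_1(X_iY_i)$. Here the $X_i$ are arbitrary $d\times d$ matrices, and the $Y_i$ are finitely many fixed polynomials in the lead fermions that give orthonormal Fock vectors.

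If $X\ge0$, then $\iota X=\iota_1X'$ with $X'\ge0$ by Eq.\ (\ref{compare}). So $Z\mapsto(\iota X,\iota_1Z)$ is a positive functional, and its norm is its value $(\Xi,\iota X)$ at $Z=1$. The operator norm of $X_i$ is at most its Hilbert-Schmidt norm. It follows that $\|\Pi_*\iota X\|^2\le\sum_i\|Y_i\|^2(\Xi,\iota X)^2$.
\begin{flushright}Q.E.D.\end{flushright}

\subsection{Incoming and outgoing particles}

Fix a smooth, compactly supported $k(E)\in[0,1]$ that equals $1$ on the band. With $\phi_x=k\delta_x$ in lead 2, define
$$N[I]=\int_I\left[c^\dag(\phi_x)c(\phi_x)-\langle c^\dag(\phi_x)c(\phi_x)\rangle_0\right]dx .$$
The one-particle operator $k1_Ik$ lies between $0$ and $1$ and has trace $C|I|$. By Wick's theorem and Eq.\ (\ref{compare}),
\begin{equation}\label{Nbound}
\|N[I]\|\le C|I|,\qquad\langle N[I]^2\rangle\le C|I| .
\end{equation}
For $\tau\ge1$ let $N_{\rm in}$ and $N_{\rm out}$ belong to $I=[2\tau,3\tau]$ and to $I-5\tau$.

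Let $j[\phi]$ denote $j$ with $h_2$ replaced by $\phi$. The time derivative of $N[I-t](t)$ is $j[k1_{I-t}h_2](t)$. Write $k1_{x<s}h_2=1_{s>0}h_2+r_s$. Then $\|r_s\|\le C_p(1+|s|)^{-p}$, so that $Z=\int j[r_s](-s)\,ds$ has $\|Z\|\le C$. Integration over $0\le t\le5\tau$ gives
\begin{equation}\label{inout}
N_{\rm out}(5\tau)-N_{\rm in}=\int_{2\tau}^{3\tau}j(u)\,du+Z(3\tau)-Z(2\tau)+O(\tau^{-p})
\end{equation}
in operator norm. Together with the trivial bound for $t\le1$, this implies
\begin{equation}\label{white}
\langle Q_t^2\rangle\le Ct .
\end{equation}

We shall work with $S(t)=\|\iota Q_t\|^2/2t\le C$. Relative to the spectral measure of $\langle j(t)j\rangle$, symmetrized in $E$, the Mori product carries the weight $\tanh(\beta E/2)/(\beta E/2)$. The norm $\|\iota\,\cdot\|^2$ carries the weight $1/\cosh(\beta E/2)$. These differ by at most $\beta^2E^2/8$, while $Q_t$ contributes a factor at most $4/E^2$. Hence $|G(t)-\beta S(t)|\le C\min(1,1/t)$.

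It therefore suffices to show that, for $0<\theta\le\theta'\le2\theta$,
\begin{equation}\label{goal}
|S(\theta')-S(\theta)|\le C/\Lambda,\qquad\Lambda=(\theta^{1-\epsilon}/d^2)^{1/10}.
\end{equation}
Summation over $\theta=t,2t,4t,\dots$ then gives the theorem. Since $S$ is bounded, we may assume that $\Lambda\ge2$ and that $\theta$ exceeds a large constant. We set
\begin{equation}\label{scales}
R=\theta^{\epsilon/2},\qquad\tau=R\Lambda^2,\qquad\delta=R\Lambda^3,\qquad\text{so that}\quad d\,\delta/\sqrt\theta=\Lambda^{-2}.
\end{equation}
From now on $\approx$ means equality up to $C_p\theta^{-p}$ in norm. All operators $X$ below have norms bounded by a fixed power of $\theta$. All sums have at most $C\theta^2$ terms, so they preserve $\approx$.

\subsection{A map that forgets the distant parts of the leads}

Let $\chi(x)=\exp[-e^{-2R/\beta}\cosh(x/\beta)]$, and let $\Gamma$ multiply the wave function of every excitation by $\chi$. Then $0\le\Gamma\le1$, and $\Gamma$ commutes with all $\Pi_I$.

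{\bf Lemma 2:}\quad{\it There is a unital, completely positive map $\Phi$ with the following properties.

(a) $\iota\Phi X\approx\Gamma\iota X$ and $\langle\Phi X\rangle\approx\langle X\rangle$.

(b) $\Gamma\approx\Pi_{[-3R,3R]}\Gamma$ and $(1-\Gamma)\Pi_{[-R,R]}\iota X\approx0$. Moreover $v\approx\Pi_{[-R,R]}v$ for $v=\Omega$ and $v=\iota j$.

(c) $[N_{\rm in},\Phi X]\approx0$, $\langle N_{\rm in}\Phi X\rangle\approx0$, $\iota N_{\rm in}\approx\Pi_{4\tau}\iota N_{\rm in}$ and $\Pi_{[-R,\infty)}\iota N_{\rm out}\approx0$.}

{\bf Proof:} We use a quasi-free map.\cite{Evans} The function $\chi$ is analytic and bounded by $1$ for $|{\rm Im}\,x|\le\beta/4$. Let $\chi_\pm=e^{\pm\beta E/4}\chi e^{\mp\beta E/4}=\chi(x\pm i\beta/4)$ and $K=m^{-1}\chi m$. Then $\sqrt fK=\chi_-\sqrt f$ and $\sqrt{1-f}K=\chi_+\sqrt{1-f}$. Hence
\begin{equation}\label{K}
K=\sqrt f\chi_-\sqrt f+\sqrt{1-f}\chi_+\sqrt{1-f},\qquad0\le f-K^\dag fK\le1-K^\dag K .
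\end{equation}
Put $K'=(1-K^\dag K)^{1/2}$. By Eq.\ (\ref{K}) there are auxiliary fermions $c'$ in a quasi-free state whose covariance $f'$ obeys $K'f'K'=f-K^\dag fK$.

Let $\pi$ be the homomorphism $c(\phi)\mapsto c(K\phi)+c'(K'\phi)$ that fixes the scatterer. Let $\Phi$ be $\pi$ followed by the average over $c'$. In a Wick monomial $\Phi$ replaces each $\phi$ by $K\phi$. Consequently
\begin{equation}\label{intertwine}
\iota_0\Phi=\Gamma\iota_0,\qquad[c(\phi),\Phi X\}=\Phi[c(K^\dag\phi),X\},
\end{equation}
and likewise for $c^\dag$.

(a) For a packet $\phi$ at $0$, Eq.\ (\ref{K}) gives $K\phi\approx\phi$, and thus $K'\phi\approx0$. Hence $\pi(j)\approx j$ and, by the Dyson series, $\pi(W)\approx W$. It follows that $W^\dag(\Phi X)W\approx\Phi(W^\dag XW)$. Equations (\ref{compare}) and (\ref{intertwine}) now give $\iota\Phi X\approx\Gamma\iota X$. In particular $\Gamma\Omega\approx\Omega$, which gives the second claim.

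(b) The first relation holds because $\chi\approx0$ for $|x|\ge3R$. On the range of $\Pi_{[-R,R]}$, the operator $(1-\Gamma)^2$ is at most $e^{-R/\beta}$ times the number of excitations in $[-R,R]$. By Eq.\ (\ref{annih}), the expectation of this number in $\iota X$ is at most $CR\|X\|^2\int m^2dE$. This proves the second relation. Finally $v\approx\Gamma v\approx\Pi_{[-3R,3R]}v$ for $v=\Omega,\iota j$, and we may apply this with $R/3$ in place of $R$.

(c) Call $Y$ local if its graded commutators with $c(\phi)$ and $c^\dag(\phi)$ are $\approx0$ for all packets at $|x|\ge4R$. By Eqs.\ (\ref{K}) and (\ref{intertwine}), $\Phi X$ is local. So are $W$, $\tilde W$, their adjoints, and products of local operators. Since $2\tau\ge4R$, we have $[N,Y]\approx0$ for local $Y$ and $N=N_{\rm in},N_{\rm out}$.

By Wick's theorem, $Y\mapsto NY$ acts on $\iota_0Y$ as a normal-ordered quadratic form in $b$ and $b^\dag$, built from packets in the interval of $N$. For local $Y$ the terms with an annihilator are $\approx0$ by Eq.\ (\ref{annih}). So $\iota_0(NY)\approx B^\dag\iota_0Y$, where $B^\dag$ creates a pair of such packets.

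Take $Y=\tilde W^\dag(\Phi X)\tilde W$. The vector $\iota_01$ has no excitations, so $\langle N\Phi X\rangle\approx(\iota_01,B^\dag\iota_0Y)=0$. Taking $Y=W^\dag W$ gives $\iota N\approx B^\dag\Omega$. With (b) this proves the last two relations.
\begin{flushright}Q.E.D.\end{flushright}

\subsection{The memory of the scatterer}

Let $w(u)=(1-u/\theta')_+-(1-u/\theta)_+$ and
$$\psi=\int_0^\infty w(u)j(u)\,du=\frac1{\theta'}\int_0^{\theta'}Q_u\,du-\frac1\theta\int_0^\theta Q_u\,du,\qquad\Psi=\iota\psi .$$
Then $S(\theta')-S(\theta)=(\iota j,\Psi)$ and $\dot\psi=Q_{\theta'}/\theta'-Q_\theta/\theta$. We have $\|\psi\|\le C\theta$, and Eq.\ (\ref{white}) gives
\begin{equation}\label{Psi}
\|\Psi\|\le C\sqrt\theta,\qquad\|\iota\dot\psi\|\le C/\sqrt\theta,\qquad\|U_s\Psi-\Psi\|\le C|s|/\sqrt\theta .
\end{equation}
Lemmas 1(a) and 2(b) give $\Psi\approx\Pi_{[-R,\infty)}\Psi$. Hence $\xi=\Pi_R\Psi$ obeys $\Gamma\xi\approx\xi$.

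We first show that $\zeta=\Gamma\Psi$ changes slowly. By Lemma 1(a), for $s\ge0$,
$$\Pi_{R+s}U_s\xi\approx\Pi_{R+s}U_s\Psi=\Pi_{R+s}\Psi+O(s/\sqrt\theta).$$
Taking norms at $s=2R$ gives $\|\Pi_{3R}\Psi-\xi\|^2=\|\Pi_{3R}\Psi\|^2-\|\xi\|^2\le CR$. Since $\zeta\approx\Gamma\Pi_{3R}\Psi$, also $\|\zeta-\xi\|^2\le CR$. Taking instead the scalar product with $\xi$ gives $\|U_s\xi-\xi\|^2\le C(1+s)$. Therefore
\begin{equation}\label{slow}
\|U_s\zeta-\zeta\|^2\le C(R+|s|).
\end{equation}

Put $U=U_{5\tau}$ and $\mathcal T=\Gamma U\Gamma$. Because $\Pi_R(1-\Gamma^2)\Psi\approx0$, Lemma 1(a) gives
\begin{equation}\label{markov}
\Pi_{R+5\tau}U\Gamma^2\Psi\approx\Pi_{R+5\tau}U\Psi .
\end{equation}
Applying $\Gamma$ and using Eq.\ (\ref{Psi}), we find
\begin{equation}\label{drift}
\|(1-\mathcal T)\zeta\|\le C\tau/\sqrt\theta .
\end{equation}

Let $A$ be the time average of $\Phi\psi$ with the Gaussian weight whose Fourier transform is $e^{-\beta^2E^2}$. It is Hermitian, $\|A\|\le C\theta$, and $\iota A=e^{-\beta^2L^2}\iota\Phi\psi$. It represents the part of the future current that can be predicted from the neighborhood of the scatterer.

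Averaging Eq.\ (\ref{slow}) with the same weight gives $(\zeta,(1-e^{-\beta^2L^2})\zeta)\le CR$. Both $(1-e^{-y^2})^2$ and $e^{-2y^2}[\cosh(y/2)-1]$ are at most $C(1-e^{-y^2})$. With $\iota\Phi\psi\approx\zeta$ and Eq.\ (\ref{cosh}) we obtain
\begin{equation}\label{A}
\|\iota A-\zeta\|^2\le CR,\qquad\langle A^2\rangle-\|\iota A\|^2\le CR .
\end{equation}

\subsection{Reduction to a classical chain}

For $a\in\mathbb Z$ let $P_a=(1-|A-a|)_+$. At most $C\theta$ of these operators are nonzero. They obey $\sum P_a=1$, $\sum aP_a=A$ and $\sum a^2P_a\le A^2+1/4$. Define
$$\mu_0(a,a')=(\iota P_a,\iota P_{a'}),\qquad\mu(a,a')=(\iota\Phi P_a,U\iota\Phi P_{a'})\approx(\iota P_a,\mathcal T\iota P_{a'}).$$
By Eq.\ (\ref{pos}) these are probability distributions. Both marginals of $\mu_0$ are $\langle P_a\rangle$, and both marginals of $\mu$ are $p(a)=\langle\Phi P_a\rangle\approx\langle P_a\rangle$.

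For a real function $F$ write $\hat F=\sum F(a)P_a$, $\nabla F=F(a')-F(a)$ and $\mathcal D(F)=\sum(\nabla F)^2\mu$. Define $\mathcal D_0$ in the same way with $\mu_0$. Since $\mu_0$ is symmetric,
\begin{equation}\label{identity}
-\sum F_1(a)\,\nabla F_2\;\mu\approx\tfrac12\sum\nabla F_1\nabla F_2\;\mu_0+(\iota\hat F_1,(1-\mathcal T)\iota\hat F_2).
\end{equation}
For $F_1=F_2=F$ the left side equals $\mathcal D(F)/2$.

{\bf Lemma 3:}\quad{\it $\mathcal D({\rm id})\le C\tau$. If $0\le F'\le1$, then $\mathcal D(F)\le C(R+\tau\|F\|_\infty/\sqrt\theta)$.}

{\bf Proof:} Equation (\ref{A}) gives $\mathcal D_0({\rm id})\le CR$. The quadratic form ${\rm Re}(v,(1-\mathcal T)v)$ lies between $0$ and $2\|v\|^2$. It is at most $C\tau$ for $v=\zeta$ by Eqs.\ (\ref{Psi}) and (\ref{drift}), and hence for $v=\iota A$ by Eq.\ (\ref{A}). Equation (\ref{identity}) gives the first claim.

Let $\mathcal F$ be a primitive of $F$. Since $0\le F'\le1$,
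$$\nabla\mathcal F-F(a)(a'-a)=\int_a^{a'}[F(y)-F(a)]\,dy\ge\int_a^{a'}[F(y)-F(a)]F'(y)\,dy=\tfrac12(\nabla F)^2 .$$
The $\mu$-average of $\nabla\mathcal F$ vanishes, because the marginals agree. We use Eq.\ (\ref{identity}) with $F_2={\rm id}$ and write $\iota A=\zeta+(\iota A-\zeta)$. This gives
$$\tfrac12\mathcal D(F)\le CR+C\|F\|_\infty\tau/\sqrt\theta+C\sqrt R\,\|(1-\mathcal T^\dag)\iota\hat F\| .$$
For a contraction, $\|(1-\mathcal T^\dag)v\|^2\le2\,{\rm Re}(v,(1-\mathcal T)v)$. For $v=\iota\hat F$ this is at most $\mathcal D(F)+1$ by Eq.\ (\ref{identity}). Solving the resulting quadratic inequality gives the second claim.
\begin{flushright}Q.E.D.\end{flushright}

Divide the real axis into bins $[l\delta,(l+1)\delta)$, $l\in\mathbb Z$.

{\bf Lemma 4:}\quad{\it There are at most $Cd$ bins, called stable, outside of which $p$ has total weight at most $C\tau/\delta^2$.}

{\bf Proof:} Let $F_l$ equal $1$ on bin $l$ and fall linearly to $0$ across the two adjacent bins. Write $\|\cdot\|_p$ for the norm of $L^2(p)$. Call $l$ stable if $\mathcal D(F_l)\le\|F_l\|_p^2$ and $\|F_l\|_p^2\ge\theta^{-3}$.

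Any other bin has weight at most $\mathcal D(F_l)+\theta^{-3}$. Moreover $\sum_l(\nabla F_l)^2\le2(a'-a)^2/\delta^2$. By Lemma 3 these bins have total weight at most $C\tau/\delta^2+C\theta^{-2}\le C\tau/\delta^2$.

To count the stable bins, put $v_F=\iota\Phi\hat F$. The kernel $(\iota\Phi P_a,\iota\Phi P_{a'})$ is non-negative with marginals $p$, so $\|v_F\|\le\|F\|_p$. Hence the linear functional $\lambda(F)=(\Xi,U_{5\tau/2}v_F)$ has norm at most $\sqrt d$ on $L^2(p)$.

Let $F=F_l$ with $l$ stable. By Lemma 2, $v_F\approx\Pi_{[-3R,3R]}v_F$. Lemma 1(b) with $t=5\tau/2$ gives
$$\tfrac12\|F\|_p^2\le\|F\|_p^2-\tfrac12\mathcal D(F)=(v_F,Uv_F)\le\|F\|_p\,\|\Pi_*U_{5\tau/2}v_F\|+\tfrac14\|F\|_p^2+C\theta^{-4}.$$
Thus $\|\Pi_*U_{5\tau/2}v_F\|\ge\|F\|_p/5$. The vector $U_{5\tau/2}v_F$ is the image under $\iota$ of a positive operator. The second part of Lemma 1(b) therefore gives $\lambda(F_l)\ge c\|F_l\|_p$.

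The $F_l$ in one residue class modulo $3$ are orthogonal in $L^2(p)$. By Bessel's inequality each class contains at most $d/c^2$ stable bins.
\begin{flushright}Q.E.D.\end{flushright}

\subsection{Correlation between the memory and the incoming particles}

Take the scalar product of $U\Psi$ with the image of Eq.\ (\ref{inout}) under $\iota$, and write $N=N_{\rm in}$. The outgoing term is $(\iota N_{\rm out},\Psi)\approx0$ by Lemma 2(c). The two terms with $Z$ together contribute $O(\tau/\sqrt\theta)$ by Eq.\ (\ref{Psi}). The current contributes $\int_{2\tau}^{3\tau}(\iota j,U_s\Psi)\,ds$, where
$$(\iota j,U_s\Psi)-(\iota j,\Psi)=(U_{-s}\iota Q_s,\iota\dot\psi)=O(\sqrt{\tau/\theta}).$$
For the incoming term we use Lemma 2(c), Eq.\ (\ref{markov}) and $\iota\Phi A=\Gamma^2\Psi+O(\sqrt R)$. They give $(\iota N,U\Psi)=(\iota N,U\iota\Phi A)+O(\sqrt{\tau R})$. By Eq.\ (\ref{scales}),
\begin{equation}\label{cross}
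|(\iota j,\Psi)|\le\tau^{-1}|(\iota N,U\iota\Phi A)|+C/\Lambda .
\end{equation}

With $X_a=\Phi P_a\ge0$ define
$$\nu(a,a')=\tfrac12(\iota(NX_a+X_aN),U\iota X_{a'}),\qquad\nu_2(a,a')=(\iota(NX_aN),U\iota X_{a'}).$$
Then $\sum a\,\nu={\rm Re}\langle N\Phi A\rangle\approx0$, and so
$$(\iota N,U\iota\Phi A)=\sum a'\nu\approx\sum(a'-a)\,\nu .$$

We need two bounds on $\nu$. First, $(N+s)X_a(N+s)\ge0$ for all real $s$. By Eq.\ (\ref{pos}) this gives $\nu^2\le\mu\nu_2$, and $\sum\nu_2=\langle N^2\rangle\le C\tau$. Second, let $s=C\tau\ge2\|N\|$. Since $[N,X_a]\approx0$, the power series of the square root gives
$$0\le(s\pm N)^{1/2}X_a(s\pm N)^{1/2}\approx sX_a\pm\tfrac12(NX_a+X_aN).$$
Hence $|\nu|\le C\tau\mu+C_p\theta^{-p}$.

Call a pair $(a,a')$ regular if $a$ lies in a stable bin and $|a'-a|\le\delta$. Let $F(-\infty)=0$, with $F'=1$ on the stable bins and their neighbors and $F'=0$ elsewhere. By Lemma 4, $\|F\|_\infty\le Cd\,\delta$. Lemma 3 and Eq.\ (\ref{scales}) give $\mathcal D(F)\le C\tau/\Lambda^2$. For regular pairs $a'-a=\nabla F$. By the first bound and the Cauchy-Schwarz inequality they contribute at most
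$$[\mathcal D(F)\,C\tau]^{1/2}\le C\tau/\Lambda .$$
The other pairs have $\mu$-weight at most $C\tau/\delta^2$, by Lemmas 3 and 4. By the second bound they contribute at most
$$C\tau\,[\mathcal D({\rm id})\,\tau/\delta^2]^{1/2}\le C\tau^2/\delta=C\tau/\Lambda .$$
Inserting both estimates in Eq.\ (\ref{cross}) proves Eq.\ (\ref{goal}), and with it Theorem 1.
\begin{flushright}Q.E.D.\end{flushright}

\section{Derivation of Eq.\ (\ref{sharp})}\label{proofcounter}

The register counts the spins that cross the central bond, so $j$ is the time derivative of $\ell-S_2^z$. Hence $Q_t=\ell(t)-\ell+O(1)$ is bounded in $t$. This proves Eq.\ (\ref{sharpa}).

Let $\rho_*$ be the product of the uncoupled thermal leads and the maximally mixed state of the scatterer. Expand the numerator and the denominator of $\langle j\,j(is)\rangle$ in $H_S+V$ around $\rho_*$. The term of order $k$ is an average, over the initial value of $\ell$, of numbers bounded by $C^{k+1}/k!$. For $k<\ell\le q-k$ this number equals the corresponding term for the clean chain. Indeed, the register cannot overflow, and in both models only terms without net transfer across the central bond survive.

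The numerators and the denominators of the two models therefore differ by at most $\sum_k(4k/q)C^{k+1}/k!\le C/d$. The denominators are at least $c$. With Eq.\ (\ref{mats}) this proves Eq.\ (\ref{sharpb}).

For Eq.\ (\ref{sharpc}) we note that $\|H_S\|\le J/2$. As in Eq.\ (\ref{compare}), the expectations of a positive operator in $\rho$ and in $\rho_*$ then agree up to constant factors, in both models. In the state $\rho_*$, $\langle(\ell(t)-\ell)^2\rangle_*$ is the mean square of the change $y_t$ of $\ell$ between two measurements.

First let $\ell$ run over all integers. Then $y_u$ is distributed as the number of fermions transferred across the central bond of the clean chain. That chain has a positive conductance, so $\langle y_t^2\rangle\ge ct-C$. The generating function is\cite{LL}
$$\langle e^{\lambda y_u}\rangle=\det(1+X),\qquad X=(e^\lambda-1)f_*(P_u-P)e^{-\lambda P}.$$
Here $f_*$ is the one-particle density matrix of $\rho_*$, $P$ projects onto the right half of the chain, and $P_u$ is its time evolution.

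The one-particle current has finite rank. So $P_u-P$ has trace norm at most $Cu$, and its operator norm is at most $1$. By Eq.\ (\ref{white}), $|{\rm tr}f_*(P_u-P)|=|\langle y_u\rangle|\le C(1+\sqrt u)$. For $|\lambda|\le1$, $u\le t$ and $t\ge1$ it follows that
$$|\det(1+X)|\le\exp\left({\rm Re\,tr}X+\tfrac12{\rm tr}X^\dag X\right)\le\exp\left(C|\lambda|\sqrt t+C\lambda^2t\right).$$
Choosing $\lambda=\pm t^{-1/2}$ gives ${\rm Prob}(|y_u|\ge r)\le Ce^{-r/\sqrt t}$.

Now start from a value $\ell$ in the middle third of the finite register. The Hamiltonians with the finite and the infinite register differ only in the two links at the ends. By Duhamel's formula and the tail bound, the purified states at time $t$ differ in norm by at most $Ct\exp[-q/(8\sqrt t)]$. For $t\le cq^2/(\ln q)^2$ this is at most $q^{-3}$. The two values of $\langle y_t^2\rangle$ then differ by $O(1)$.

Averaging over the initial $\ell$ and returning to $\rho$, we find $\langle Q_t^2\rangle\ge ct-C$ in this range of $t$. By the spectral comparison below Eq.\ (\ref{white}), $(Q_t,Q_t)_{\rm M}=\langle Q_t^2\rangle+O(1)$. Thus $G(t)\ge c$ for $C\le t\le cd^2/(\ln d)^2$. Restricting the integral in Eq.\ (\ref{average}) to $1\le\omega t\le2$ gives Eq.\ (\ref{sharpc}).
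\end{appendix}

\end{document}
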